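\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cevns}{CE$\nu$NS}
\newcommand{\QW}{\mathcal{Q}}

\begin{document}

\title{Optimal shape-independent bounds on the weak charge and radius from coherent elastic neutrino-nucleus scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analyses of coherent elastic neutrino-nucleus scattering (\cevns) assume a shape for the nuclear form factor and estimate the resulting error by comparing a few shapes. We replace this estimate by proven and optimal bounds. A fit of two recoil counts with the thin-shell form factor $\sin(QR)/QR$ gives lower limits on the weak charge and the weak radius for every non-negative density. A second elementary fit gives upper limits for every density with $\langle r^4\rangle/\langle r^2\rangle^2\le K$, where $1\le K\le2$. Every value between the limits is attained, and the limits also hold for likelihood fits of the whole spectrum at large exposure. For $K=3/2$ and two bins at typical stopped-pion momenta, the entire shape ambiguity of the weak charge is $\pm0.10\%$, $\pm0.21\%$ and $\pm0.47\%$ for argon, germanium and xenon. We also determine the exact range of the form factor allowed by any number of radial moments, within explicit momentum windows and with no restriction on the tail of the density. Connections with parity-violating electron scattering and new physics searches are discussed.
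\end{abstract}

\maketitle

\section{Introduction}

Over the last decade, neutrino scattering off nuclei at low energies has become a common tool of particle and nuclear physics. Coherent elastic neutrino-nucleus scattering (\cevns) was predicted in 1974~\cite{Freedman} and first observed by COHERENT~\cite{COH17}. It has since been measured on germanium with neutrinos from pion decay at rest ($\pi$-DAR)~\cite{COH26} and from a reactor~\cite{CONUS}. The size of the signal gives the weak charge of the nucleus, and with it the weak mixing angle or non-standard interactions (NSI). The shape of the recoil spectrum gives the radius of the neutron distribution~\cite{Cadeddu}.

Both determinations depend on the weak form factor. The review of Papoulias, Kosmas and Kuno~\cite{PKK} describes three ways of treating it: nuclear structure calculations, the Helm~\cite{Helm}, symmetrized Fermi (SF)~\cite{SF} and Klein-Nystrand (KN)~\cite{KN} parametrizations, and a truncated expansion in radial moments~\cite{Patton}. Coupled-cluster and shell-model calculations have since advanced~\cite{Payne,HMS}, and the dependence on the parametrization has been studied in Refs.~\cite{ALM,Sierra}. The most recent analyses still assess the shape error by comparison. Ref.~\cite{DeRomeri} compares KN with the shell model, Ref.~\cite{Banerjee} repeats its fits with three parametrizations, and Ref.~\cite{Scholberg} uses the spread between Helm and KN. Such comparisons say nothing about densities that were not tried. In particular, they do not show that the true parameters lie between the fitted ones.

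The main goal of this article is to find the exact range of weak charges and radii compatible with given recoil counts. We show that its ends are given by two explicit form factors, which can replace the Helm form in an existing fit. We also replace the truncated moment expansion by optimal upper and lower bounds at every order.

Several of the tools are old. Sums of thin shells were introduced in electron scattering by Lenz and Friedrich~\cite{Lenz}, and equivalent radii in muonic atoms by Barrett~\cite{Barrett}. Bounds from Gaussian quadrature go back to Chebyshev and Markov~\cite{KS} and were applied in physics by Gordon~\cite{Gordon}. In their usual form they need a kernel whose derivatives keep a fixed sign, which the oscillating kernel of a form factor does not. Our lowest-order inequality is the three-dimensional analogue of a known cosine bound on characteristic functions~\cite{Ushakov}, and we claim no priority for it. The counting of sign changes is borrowed from the theory of total positivity~\cite{Karlin}. Closest in aim is the lower bound on the proton radius of Hagelstein and Pascalutsa~\cite{HP}, which does not carry over to nuclei, as shown below. To our knowledge, the bounds to all orders and the two-sided limits on charge and radius are new.

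The article is arranged as follows. Sect.~\ref{sec:theory} derives the bounds on the form factor. Sect.~\ref{sec:constraints} contains the main result, the limits on the weak charge and radius. Sect.~\ref{sec:connection} discusses electron scattering and new physics, and Sect.~\ref{sec:conclusions} concludes. Three auxiliary statements are proved in the Appendix. All quoted numbers are hand evaluations of the formulas given here or are taken from the cited literature.

\section{Theoretical study of the weak form factor}
\label{sec:theory}

\subsection{Cross section and radial moments}

For a spinless nucleus of mass $M$, the cross section at neutrino energy $E_\nu$ and recoil energy $T_N=Q^2/2M$ reads~\cite{PKK}
\begin{equation}
\frac{d\sigma}{dT_N}=\frac{G_F^2M}{4\pi}\,\QW^2\left(1-\frac{Q^2}{4E_\nu^2}\right)F(Q)^2 ,
\label{eq:xsec}
\end{equation}
where $\QW=N-(1-4\sin^2\theta_W)Z$ at tree level. A $\pi$-DAR source gives $Q\le105.7$~MeV, or $0.536~\mathrm{fm}^{-1}$. The form factor is
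\begin{equation}
F(Q)=\langle j_0(Qr)\rangle ,\qquad j_0(y)=\frac{\sin y}{y},
\label{eq:F}
\end{equation}
where the average is over the normalized radial distribution of the weak charge.

Our basic hypothesis is that this distribution is non-negative. This is automatic for point neutrons. For the weak charge it means that the neutron contribution exceeds, at every radius, the proton contribution, which is suppressed by $1-4\sin^2\theta_W$. Below, a \emph{density} is any probability distribution of $r$ that is not concentrated at the origin. Thin shells, central depletions and long tails are allowed. We write
\begin{equation}
m_k=\langle r^{2k}\rangle,\qquad R=\sqrt{m_1},\qquad \kappa=m_2/R^4\ge1 ,
\end{equation}
and call $\kappa$ the kurtosis.

A special role is played by the functions
\begin{equation}
\Phi_K(z)=1-\frac1K+\frac1K\,j_0(\sqrt K\,z),\qquad K\ge1 .
\label{eq:Phi}
\end{equation}
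Here $\Phi_K(QR)$ is the form factor of a shell of radius $\sqrt K R$ carrying the fraction $1/K$ of the charge, with the rest at the origin. This density has rms radius $R$ and kurtosis $K$. The case $\Phi_1=j_0$ is a single shell.

\subsection{Optimal bounds from the radial moments}

Let $m_1,\dots,m_n$ be the moments of some continuous density. The theory of Gauss and Radau quadrature in the variable $r^2$~\cite{KS,Szego} provides a unique distribution $\mu_n$ with the same moments and the following structure. For $n=2k-1$ it consists of $k$ shells, and for $n=2k$ of $k$ shells and a point at the origin. Its weights are positive, and it exists and varies continuously under small changes of the moments.

We denote the form factor of $\mu_n$ by $F_{[n]}$ and its outermost radius by $a_n$. The first cases are
\begin{equation}
F_{[0]}=1,\qquad F_{[1]}=j_0(QR),\qquad F_{[2]}=\Phi_\kappa(QR).
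\end{equation}
The squared radii of the two shells of $\mu_3$ solve $(m_2-m_1^2)x^2-(m_3-m_1m_2)x+m_1m_3-m_2^2=0$. Let $z_n$ be the first positive zero of the spherical Bessel function $j_n$, so that $z_1=4.49$, $z_2=5.76$ and $z_3=6.99$.

\medskip
\noindent\textbf{Result 1.} \emph{Let $n\ge1$ and $Qa_n\le z_n$. Every density with moments $m_1,\dots,m_n$ obeys}
\begin{equation}
0\le(-1)^{n+1}\left[F(Q)-F_{[n]}(Q)\right]\le\frac{Q^{2n+2}}{(2n+3)!}\left(m_{n+1}-m_{n+1}[\mu_n]\right).
\label{eq:hier}
\end{equation}
\emph{If also $Qa_{n-1}\le z_{n-1}$, the values $F(Q)$ of these densities fill exactly the interval between $F_{[n]}(Q)$ and $F_{[n-1]}(Q)$, except possibly for the latter endpoint.}
\medskip

To prove this, put $g(x)=j_0(\sqrt x)$ and $t=Q^2$. List the squared radii of $\mu_n$ as $x_0,\dots,x_n$, counting each shell twice and the origin once. Then $\omega(x)=\prod_i(x-x_i)$ is non-negative for $x\ge0$. Let $P$ be the Hermite interpolant of degree at most $n$ of $g(tx)$ at these nodes. Since $\langle P(r^2)\rangle$ depends only on $m_1,\dots,m_n$, it equals $F_{[n]}$. The interpolation remainder therefore gives
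\begin{equation}
F-F_{[n]}=t^{n+1}\left\langle\omega(r^2)\,g[tx_0,\dots,tx_n,tr^2]\right\rangle ,
\end{equation}
where the brackets denote a divided difference. Appendix~\ref{app:dd} shows that $(-1)^{n+1}$ times this divided difference lies in $[0,1/(2n+3)!]$ for \emph{all} $r$. Since $\langle\omega\rangle=m_{n+1}-m_{n+1}[\mu_n]$, Eq.~(\ref{eq:hier}) follows.

The bound $F_{[n]}$ is attained by $\mu_n$. To approach $F_{[n-1]}$, place a weight $\delta/L^n$ at $r^2=L$. Give the remaining weight to a distribution of type $\mu_{n-1}$, adjusted so that $m_1,\dots,m_{n-1}$ are correct. As $L\to\infty$ this part tends to $\mu_{n-1}$, and the total $n$-th moment tends to $m_n[\mu_{n-1}]+\delta$, uniformly for bounded $\delta$. We have $m_n>m_n[\mu_{n-1}]$, since the difference is the average of a polynomial $\omega\ge0$ over a continuous density. By continuity, $\delta>0$ can thus be chosen to reproduce $m_n$ exactly, and then $F\to F_{[n-1]}$. Mixtures give the intermediate values. This completes the proof.

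The extremal densities do not depend on $Q$. Hence, wherever the lower bound is non-negative, Result~1 gives optimal bounds on every event rate, for any flux, efficiency and quenching factor. For example, inserting
\begin{equation}
F(Q)\ge j_0(QR),\qquad QR\le z_1,
\label{eq:shell}
\end{equation}
in Eq.~(\ref{eq:xsec}) gives, for $X=2E_\nu R\le\pi$,
\begin{equation}
\sigma(E_\nu)\ge\frac{G_F^2\QW^2}{16\pi R^2}\left[2\,\mathrm{Cin}(2X)-1+\frac{\sin2X}{X}-\frac{\sin^2X}{X^2}\right],
\end{equation}
with $\mathrm{Cin}(z)=\int_0^z(1-\cos u)\,du/u$. This covers the whole $\pi$-DAR spectrum if $R<5.86$~fm.

The truncated expansion used in Refs.~\cite{PKK,Patton} is $T_n=\sum_{k\le n}(-Q^2)^km_k/(2k+1)!$. Applying Appendix~\ref{app:dd} to $\mu_n$, with all nodes at zero, gives $(-1)^{n+1}(F_{[n]}-T_n)\ge0$. Thus $F_{[n]}$ always lies between $T_n$ and the true value, although it uses the same input. Table~\ref{tab:moments} shows the gain.

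The radius bound of Ref.~\cite{HP} amounts to $F\ge e^{-Q^2R^2/6}$. Since
\begin{equation}
\ln F=-\frac{Q^2R^2}{6}+\left(\frac{\kappa}{120}-\frac1{72}\right)Q^4R^4+\dots,
\label{eq:log}
\end{equation}
that inequality fails at small $Q$ whenever $\kappa<5/3$. This includes all the nuclear densities of Table~\ref{tab:fit} below.

\begin{table}[t]
\begin{tabular}{ccccc}
\hline\hline
$n$ & $Qa_n$ & truncated series $T_n$ & bound $F_{[n]}$ & type\\
\hline
1 & 2.10 & 0.2650 & 0.4111 & lower\\
2 & 2.41 & 0.4777 & 0.4507 & upper\\
3 & 2.78 & 0.4430 & 0.4463 & lower\\
\hline\hline
\end{tabular}
\caption{Bounds at $Q=0.5~\mathrm{fm}^{-1}$ for $m_1=17.64~\mathrm{fm}^2$, $m_2=408.45~\mathrm{fm}^4$ and $m_3=11218.5~\mathrm{fm}^6$. These are the moments of a Helm density with $R=4.2$~fm and surface width $0.9$~fm, whose form factor is $0.4464$.}
\label{tab:moments}
\end{table}

\subsection{Optimal bounds from one measured value}

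Experiments measure the form factor at finite $Q$, not its moments. Wherever $F(Q)>0$, define $y(Q)\in(0,\pi)$ by $j_0(y)=F(Q)$, and call $y(Q)/Q$ the equivalent shell radius.

\medskip
\noindent\textbf{Result 2.} \emph{For every density, wherever $F>0$,}
\begin{equation}
-Q\,F'(Q)\le y\,j_1(y),
\label{eq:slope}
\end{equation}
\emph{so the equivalent shell radius does not increase with $Q$. If $F(Q_0)=j_0(Q_0b)$ with $0<Q_0b<\pi$, then $R\ge b$ and}
\begin{equation}
F(Q)\le j_0(Qb)\quad(Q\le Q_0),\qquad F(Q)\ge j_0(Qb)\quad(Q_0\le Q\le\pi/b).
\label{eq:onepoint}
\end{equation}
\emph{A shell of radius $b$ attains all these bounds.}
\medskip

For the proof, define $c(f)$ by $c(j_0(y))=\cos y$ for $0\le y\le\pi$, and by $c(f)=-1$ for $f<0$. On $(0,1)$ its derivative is
\begin{equation}
c'=\frac{y\,j_0(y)}{j_1(y)}=\left[\sum_{k\ge1}\frac{2}{k^2\pi^2-y^2}\right]^{-1}.
\end{equation}
This is positive and decreases with $y$, so it increases with $f$. Hence $c$ is non-decreasing and convex.

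For any $Y\ge0$, choose $Y'\in[0,\pi]$ with $\cos Y'=\cos Y$. Then $Y'\le Y$ and $|\sin Y|=\sin Y'$, so $j_0(Y)\le j_0(Y')$ and $c(j_0(Y))\le\cos Y$. Jensen's inequality now gives
\begin{equation}
(QF)'=\langle\cos Qr\rangle\ge c(F)=\cos y .
\end{equation}
Because $j_0(y)-\cos y=yj_1(y)$, this is Eq.~(\ref{eq:slope}). With $F'=-j_1(y)y'$ it reads $Qy'\le y$, that is $(y/Q)'\le0$.

Starting from $Q_0$ we therefore have $y\le Qb$ as long as $F>0$, so $F$ cannot vanish before $Q=\pi/b$. This proves the second inequality in Eq.~(\ref{eq:onepoint}). If the first failed at some $Q<Q_0$, the second, applied from that point, would give $F(Q_0)>j_0(Q_0b)$. Finally, $R<b$ is excluded by Eq.~(\ref{eq:shell}).

\section{Constraints on electroweak and nuclear parameters}
\label{sec:constraints}

\subsection{Weak charge and radius from two recoil counts}

We now take both $\QW>0$ and the density as unknown. Consider two expected counts
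\begin{equation}
\mathcal N_0=\QW^2\int F^2\,dW,\qquad \mathcal N_1=\QW^2\int h\,F^2\,dW .
\label{eq:counts}
\end{equation}
The finite positive measure $W$ on a window $0\le Q\le Q_m$ contains the flux, the exposure, the kinematic factors and the detector response. The function $h(Q)$ is bounded and non-decreasing, and is not constant almost everywhere with respect to $W$. A step function describes a low and a high recoil bin. The choice $h=Q^2$ describes the number of events and their summed recoil energy.

We call a pair of positive numbers $(\hat\QW_K,\hat R_K)$ a \emph{$K$-fit} if $\sqrt K\,Q_m\hat R_K<\pi$ and both counts are reproduced by the replacement
\begin{equation}
\QW\,F(Q)\ \to\ \hat\QW_K\,\Phi_K(Q\hat R_K).
\end{equation}

\medskip
\noindent\textbf{Result 3.} \emph{Let the counts be produced by a weak charge $\QW$ and any non-negative density.}

\smallskip
\noindent i) \emph{Lower limits. If the $1$-fit exists, then $R\ge\hat R_1$. Moreover $\QW\ge\hat\QW_1$, provided that $Q_m\hat R_1\le5/2$ or $Q_mR\le\pi$.}

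\smallskip
\noindent ii) \emph{Upper limits. Let $1\le K\le2$, and let the density satisfy $\kappa\le K$ and $\sqrt K\,Q_mR<\pi$. If the $K$-fit exists, then so does the $1$-fit, and}
\begin{equation}
\hat\QW_1\le\QW\le\hat\QW_K,\qquad \hat R_1\le R\le\hat R_K .
\label{eq:main}
\end{equation}

\noindent iii) \emph{Optimality. Every value in either interval occurs for a density that satisfies the hypotheses of} ii) \emph{and reproduces both counts exactly.}
\medskip

The proof starts from a restriction on sign changes. For a given $K$-fit put
\begin{equation}
H(Q)=\frac{F(Q)}{\Phi_K(Q\hat R_K)},\qquad \lambda=\frac{\hat\QW_K}{\QW},\qquad u=\Phi_K^2\,(H^2-\lambda^2).
\end{equation}
Then $H(0)=1$, and the equality of the counts means
\begin{equation}
\int u\,dW=\int h\,u\,dW=0 .
\label{eq:orth}
\end{equation}
Suppose that $u$ had one strict sign below some $Q_c\in[0,Q_m]$ and the opposite strict sign above it. Then $[h-h(Q_c)]\,u$ would have a fixed sign and would vanish only where $h=h(Q_c)$. Its integral could not be zero, contrary to Eq.~(\ref{eq:orth}). Such a \emph{single crossing} is therefore impossible. In particular, $H$ cannot be both positive and strictly monotonic.

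We also use the logarithmic slope of $\Phi_K$, written in the variable $y=\sqrt K z$,
\begin{equation}
s_K(y)=-z\frac{d\ln\Phi_K}{dz}=\frac{y\,j_1(y)}{K-1+j_0(y)} .
\end{equation}
By Appendix~\ref{app:slope} it increases strictly on $(0,\pi)$ when $1\le K\le2$.

\medskip
\noindent i) \emph{Proof of the lower limits}

Take $K=1$. At any point where $H>1$ we have $F>0$ and $y(Q)<Q\hat R_1$. Eq.~(\ref{eq:slope}) then gives
\begin{equation}
Q\,\frac{d\ln H}{dQ}\ge s_1(Q\hat R_1)-s_1(y(Q))>0 .
\end{equation}
So once $H$ exceeds 1, it increases strictly through the rest of the window.

If $R<\hat R_1$, Eq.~(\ref{eq:shell}) gives $H>1$ for all $0<Q\le Q_m$. Then $H$ is positive and strictly increasing, which is impossible.

Suppose next that $\QW<\hat\QW_1$, so that $\lambda>1$. Either proviso ensures $H>-1$. Indeed, in the first case $F\ge\min j_0>-0.22$ while $j_0(Q\hat R_1)\ge j_0(5/2)>0.23$, and in the second case $F\ge0$. Thus $u$ has the sign of $H-\lambda$. It starts negative, and after its first zero, if there is one, it is positive. This is a single crossing, so $\QW\ge\hat\QW_1$.

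\medskip
\noindent ii) \emph{Proof of the upper limits}

Here $F>0$ in the window by Eq.~(\ref{eq:shell}). Appendix~\ref{app:mono} shows that, for every $b\ge R$ with $\sqrt K\,Q_mb<\pi$,
\begin{equation}
D_b(Q)=\frac{\Phi_K(Qb)-F(Q)}{Q^2}\quad\text{is non-decreasing},\qquad D_b(0^+)=\frac{R^2-b^2}{6}.
\label{eq:D}
\end{equation}
We use this in the identity $F/\Phi_K(Qb)=1-Q^2D_b/\Phi_K(Qb)$, where $\Phi_K(Qb)$ is positive and decreasing.

For $b=R$ we have $D_R\ge0$, so $F/\Phi_K(QR)$ does not increase. If $R>\hat R_K$, the ratio $\Phi_K(QR)/\Phi_K(Q\hat R_K)$ decreases strictly, because $s_K$ increases strictly. The product of these two ratios is $H$, which would be positive and strictly decreasing. Hence $R\le\hat R_K$.

We may now take $b=\hat R_K$. Once $H<1$ we have $D_b>0$, and from that point on $H$ decreases strictly. If $\QW>\hat\QW_K$, then $\lambda<1$ and $u$ has a single crossing. Hence $\QW\le\hat\QW_K$. The existence of the $1$-fit is shown next, and part i) then gives the left-hand inequalities in Eq.~(\ref{eq:main}).

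\medskip
\noindent iii) \emph{Proof of optimality}

For $1\le K'\le K$ and $0\le b\le\hat R_K$, let $\bar h(K',b)$ be the mean of $h$ with weight $\Phi_{K'}(Qb)^2\,dW$. The measured ratio is $\mathcal N_1/\mathcal N_0=\bar h(K,\hat R_K)$. Multiplying a weight by a non-increasing positive function cannot raise the mean of $h$, and a strictly decreasing function lowers it. Since $s_{K'}$ increases strictly, $\bar h$ therefore decreases strictly with $b$.

At $b=0$ the mean does not depend on $K'$, so it exceeds the measured ratio. At $b=\hat R_K$ it is at most the measured ratio, because $\Phi_{K'}(Qb)/\Phi_K(Qb)$ does not increase. The latter fact is Eq.~(\ref{eq:D}) for a density of radius $b$ and kurtosis $K'$.

There is thus a unique $K'$-fit with $\hat R_{K'}\le\hat R_K$, and it depends continuously on $K'$. Its density satisfies the hypotheses of ii) and reproduces both counts. As $K'$ runs from 1 to $K$, the fitted charge and radius take all the values in Eq.~(\ref{eq:main}). This completes the proof of Result~3.

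\medskip
Some restriction on the tail is necessary for the upper limits. To see this, move a fraction $\epsilon$ of the charge to a shell of radius $L$ and replace $\QW$ by $\QW/(1-\epsilon)$. If $W$ has no atom at $Q=0$, both counts return to their original values as $L\to\infty$, for any $\epsilon<1$. Positivity alone therefore bounds neither $\QW$ nor $R$ from above.

For the full $\pi$-DAR window, both lower limits follow from positivity alone when $\hat R_1\le4.66$~fm, which covers argon and germanium. The upper limits with $K=3/2$ apply for $R<4.78$~fm, or for $R<6.3$~fm if the window ends at 80~MeV.

\subsection{Likelihood fits of the recoil spectrum}

The limits are not confined to an analysis in two bins. First assume perfect resolution and a known background $B$. Let the true spectrum be $\nu_0=B+\QW^2wF^2$, where $w(Q)$ is known, and fit it with $\nu=B+\hat\QW_K^2w\Phi_K^2$. At large exposure the Poisson log-likelihood is $\int(\nu_0\ln\nu-\nu)\,dQ$. Its two stationarity conditions are precisely Eq.~(\ref{eq:orth}), with
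\begin{equation}
dW=\frac{w^2\Phi_K^2}{\nu}\,dQ,\qquad h=s_K(\sqrt K\,Q\hat R_K).
\end{equation}
These weights depend on the fitted point, but the proofs of the inequalities use them only at that point. Hence the maximum-likelihood values obtained with $\Phi_1$ and $\Phi_K$ obey the same inequalities, provided they lie in the stated ranges.

Now let the detector record a variable $e$ with response $p(e|Q)$, and let $S(e)$ be the fitted signal. The stationarity conditions again take the form (\ref{eq:orth}), with $dW=w\,dQ\int p\,(S/\nu)\,de$. The function $h$ is obtained by averaging twice: first $s_K$ over $Q$ with weight $p\,w\Phi_K^2$, and then the result over $e$ with weight $p\,S/\nu$. Both averages preserve monotonicity~\cite{Karlin} if
\begin{equation}
p(e'|Q')\,p(e|Q)\ge p(e'|Q)\,p(e|Q')\qquad(e'>e,\ Q'>Q).
\end{equation}
This holds for Gaussian smearing of fixed width and for Poisson counting of photoelectrons, with any increasing yield and any binning. The limits then remain valid as long as $h$ is not constant.

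In practice one runs the fit twice, with $\Phi_1$ and with $\Phi_K$. The statistical, flux and quenching errors are attached to each end in the usual way. The limits on $R$ do not depend on the flux normalization.

\subsection{Summary of constraints}

For two narrow bins at $Q_1$ and $Q_2$, Eq.~(\ref{eq:log}) gives the widths of the intervals at leading order,
\begin{equation}
\frac{\hat\QW_K}{\hat\QW_1}-1\simeq\frac{K-1}{120}\,R^4Q_1^2Q_2^2,\qquad
\frac{\hat R_K}{\hat R_1}-1\simeq\frac{K-1}{40}\,R^2(Q_1^2+Q_2^2).
\label{eq:width}
\end{equation}
The ambiguity in the charge is of fourth order in the momenta, and is therefore much smaller than the ambiguity in the radius.

Table~\ref{tab:fit} lists the solutions of the exact fit equations for bins near 30 and 69~MeV. We take $K=3/2$, which exceeds the kurtosis of the Helm, SF and KN densities with the parameters of Ref.~\cite{PKK} at the listed radii. For germanium, every non-negative density that reproduces the two counts has a weak charge no more than $0.24\%$ below the reference value. If the density also meets the hypotheses of ii), its charge is no more than $0.19\%$ above it. The shape error on $\sin^2\theta_W$ is then $\pm0.0007$, to be compared with a present experimental error of about $\pm0.025$~\cite{DeRomeri}.

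The three standard parametrizations span only $0.07$ in $\kappa$ for germanium. By Eq.~(\ref{eq:width}), their spread covers about one seventh of the interval that the counts allow for $\kappa\le3/2$.

\begin{table}[t]
\begin{tabular}{lcccccc}
\hline\hline
Target & $R$ (fm) & $\kappa$ (Helm, SF, KN) & $F(Q_2)/F(Q_1)$ & $[\hat R_1,\hat R_K]$ (fm) & $[\hat\QW_1,\hat\QW_K]/\QW$ & $\delta\sin^2\theta_W$\\
\hline
$^{40}$Ar & 3.5 & 1.36, 1.43, 1.49 & 0.81052 & [3.44, 3.53] & [0.9987, 1.0006] & $\pm0.0003$\\
$^{74}$Ge & 4.2 & 1.31, 1.35, 1.38 & 0.73438 & [4.11, 4.27] & [0.9976, 1.0019] & $\pm0.0007$\\
$^{132}$Xe & 5.0 & 1.28, 1.30, 1.32 & 0.63703 & [4.87, 5.15] & [0.9957, 1.0050] & $\pm0.0016$\\
\hline\hline
\end{tabular}
\caption{Exact shape ambiguity for $K=3/2$ and narrow bins at $Q_1=0.15~\mathrm{fm}^{-1}$ and $Q_2=0.35~\mathrm{fm}^{-1}$, for which the radius condition is $R<7.3$~fm. The reference counts are those of a Helm density with surface width $0.9$~fm and the illustrative radius $R$. The last column is the half-width of the charge interval divided by $4Z$, for $\sin^2\theta_W=0.2382$.}
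\label{tab:fit}
\end{table}

\section{Connection with electron scattering and new physics searches}
\label{sec:connection}

Parity-violating electron scattering measures the weak form factor at a single momentum transfer. For $^{208}$Pb, PREX reports $F=0.368\pm0.013$ at $Q_0=0.398~\mathrm{fm}^{-1}$~\cite{PREX}. Taking this value as given, Result~2 yields
\begin{equation}
R\ge b,\qquad |F(Q)|\le j_0(Qb)\quad(Q\le78~\mathrm{MeV}),\qquad b=5.53\pm0.08~\mathrm{fm}.
\end{equation}
The absolute value is allowed because $F>-0.22$. The limit on $R$ is consistent with the value $5.80\pm0.08$~fm inferred with nuclear models~\cite{PREX}. The limit on $F$ is an optimal upper bound on the \cevns\ rate in lead for all neutrino energies up to 39~MeV, including the prompt $\pi$-DAR line. It requires no model of the density.

The results also separate nuclear structure from new physics. Suppose that the flux and the detector response are known and that the Standard Model charge is assumed. If the equivalent shell radius extracted from the spectrum grows with $Q$ before the first diffraction zero, no non-negative density can explain the data. Likewise, a value of $\hat\QW_1$ significantly above the Standard Model charge cannot be blamed on the form factor. For flavor-universal vector NSI, Eq.~(\ref{eq:main}) bounds the modified charge, as long as the modified density is non-negative.

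\section{Summary and conclusions}
\label{sec:conclusions}

We have determined the exact nuclear-shape ambiguity of the weak charge and radius extracted from two \cevns\ counts. A thin-shell fit gives the lower ends of the allowed intervals, and a fit with a shell and a central point gives the upper ends for bounded kurtosis. The same two fits bracket the true values in a likelihood analysis of the spectrum. For the benchmarks considered, the ambiguity in the weak charge is about $\pm0.5\%$ or less. We have also obtained the optimal bounds on the form factor from any number of radial moments and from one measured value.

These results have definite limits. They concern the theory error, and no data set has been refitted. Positivity is a hypothesis, and so are the kurtosis and radius conditions for the upper limits. The intervals are optimal given two counts, and further information on the spectrum or the density can narrow them. Result~3 treats a single form factor below its first zero. It does not cover the diffraction region reached by GeV beams~\cite{Scholberg}, and spin-dependent terms or differences between isotopes must be included as separate corrections. Within these limits, the shape error of a \cevns\ analysis can be quoted as a proven interval.

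\appendix
\section{Auxiliary results}

\subsection{Sign of the divided differences}
\label{app:dd}

Let $g(x)=j_0(\sqrt x)$ and $n\ge1$. We show that for $x_0,\dots,x_n\in[0,z_n^2]$ and every $x\ge0$,
\begin{equation}
0\le(-1)^{n+1}g[x_0,\dots,x_n,x]\le\frac1{(2n+3)!}.
\label{eq:dd}
\end{equation}
The standard Bessel recurrences and the bound $|j_\ell(y)|\le y^\ell/(2\ell+1)!!$ give
\begin{equation}
G_\ell(x)\equiv(-1)^\ell g^{(\ell)}(x)=\frac{j_\ell(\sqrt x)}{(2\sqrt x)^\ell},\qquad |G_\ell|\le\frac{\ell!}{(2\ell+1)!}.
\end{equation}
The function $G_\ell$ is positive on $[0,z_\ell^2)$, and $z_\ell$ increases with $\ell$. Hence $G_{n-1}$ is decreasing and convex on $[0,z_n^2]$, and it is negative at $z_n^2$.

The function $v(y)=j_{n-1}(y)/y^{n-1}$ solves $v''+2nv'/y+v=0$, so $v^2+v'^2$ does not increase (Sonine's argument~\cite{Szego}). Since $v'(z_n)=0$, we have $|v(y)|\le|v(z_n)|$ for $y\ge z_n$. Thus $G_{n-1}$ takes its global minimum at $z_n^2$.

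It follows that, for $\xi\in[0,z_n^2]$ and all $x\ge0$,
\begin{equation}
U_\xi(x)\equiv G_{n-1}(x)-G_{n-1}(\xi)-G_{n-1}'(\xi)(x-\xi)\ge0 .
\end{equation}
For $x\le z_n^2$ this is convexity. For larger $x$ the tangent does not increase, so it stays below the global minimum.

The Hermite--Genocchi formula~\cite{deBoor} can be written as
\begin{equation}
(-1)^{n+1}g[x_0,\dots,x_n,x]=\int d\theta\int_0^1d\tau\,(1-\tau)^n\,G_{n+1}\big(\xi+\tau(x-\xi)\big),
\end{equation}
where $\xi=\sum_i\theta_ix_i\in[0,z_n^2]$ and $\theta$ runs over the standard simplex of volume $1/n!$. The bound on $|G_{n+1}|$ gives the upper inequality in Eq.~(\ref{eq:dd}).

For the lower inequality, use $G_{n+1}=U_\xi''$ and $U_\xi(\xi)=U_\xi'(\xi)=0$, and integrate by parts twice. For $x\ne\xi$ the inner integral becomes $U_\xi(x)/(x-\xi)^2$ if $n=1$, and
\begin{equation}
\frac{n(n-1)}{(x-\xi)^2}\int_0^1(1-\tau)^{n-2}\,U_\xi\big(\xi+\tau(x-\xi)\big)\,d\tau
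\end{equation}
if $n\ge2$. Both are non-negative, and the case $x=\xi$ follows by continuity.

The range of the nodes in Eq.~(\ref{eq:dd}) cannot be enlarged. If all of them equal a point $\xi$ just above $z_n^2$, then $(-1)^{n+1}x\,g[\xi,\dots,\xi,x]$ tends to $G_n(\xi)/n!<0$ as $x\to\infty$.

\subsection{Proof of Eq.~(\ref{eq:D})}
\label{app:mono}

Define $\phi(x)=[1-g(x)]/x$, so that $\phi(0)=1/6$, and
\begin{equation}
k(x)=x\phi'(x)=\sum_{n\ge1}\frac{(-1)^n\,n\,x^n}{(2n+3)!}=\frac{3j_0(\sqrt x)-\cos\sqrt x-2}{2x}.
\end{equation}
We first show that $k$ is non-positive and decreasing on $[0,\pi^2]$, and that
\begin{equation}
k(x)\ge k(\xi)+k'(\xi)(x-\xi)\qquad(0\le\xi\le\pi^2,\ x\ge0).
\label{eq:tangent}
\end{equation}
For $x\le21$ the series of $k''$ alternates, with terms of decreasing size from the fifth on. Its first four terms therefore give
\begin{equation}
1260\,k''(x)\ge1-\frac{x}{16}+\frac{x^2}{660}-\frac{x^3}{49000}.
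\end{equation}
This cubic is decreasing, since its derivative has negative discriminant, and it exceeds $0.16$ at $x=21$. So $k$ is convex on $[0,21]$, which proves Eq.~(\ref{eq:tangent}) there. The closed form gives $k(\pi^2)=-1/(2\pi^2)$ and $k'(\pi^2)=-1/(4\pi^4)<0$. Together with convexity and $k(0)=0$, this gives the sign and monotonicity of $k$.

For $x\ge21$, the tangent at $\xi$ lies at or below the tangent at $\pi^2$, which is $-(x+\pi^2)/(4\pi^4)$. In this range
\begin{equation}
-2x\,k(x)\le2+\sqrt{1+9/x}<3.2<\frac{x(x+\pi^2)}{2\pi^4},
\end{equation}
so $k$ lies above that tangent. This completes the proof of Eq.~(\ref{eq:tangent}).

With $t=Q^2$ we have $D_b=\langle r^2\phi(tr^2)\rangle-b^2\phi(Ktb^2)$, which gives the value of $D_b(0^+)$. Since $k$ is bounded, we may differentiate under the average:
\begin{equation}
t\,\frac{dD_b}{dt}=\langle r^2k(tr^2)\rangle-b^2k(Ktb^2).
\end{equation}
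Apply Eq.~(\ref{eq:tangent}) at $\xi=tm_2/m_1=\kappa tR^2\le Ktb^2<\pi^2$. The linear term averages to zero, so the first term is at least $R^2k(\xi)$. Because $k$ is non-positive and decreasing and $R\le b$, we have $R^2k(\xi)\ge b^2k(Ktb^2)$. Hence $dD_b/dt\ge0$.

\subsection{Monotonicity of the logarithmic slope}
\label{app:slope}

From $yj_1=j_0-\cos y$ one finds
\begin{equation}
\frac1{1-s_2(y)}=\frac1{1+\cos y}+\frac{\tan(y/2)}{y}.
\end{equation}
Both terms are positive and increase strictly on $(0,\pi)$. So $s_2$ increases strictly from $s_2(0)=0$. For $1\le K\le2$,
\begin{equation}
s_K(y)=s_2(y)\left[1+\frac{2-K}{K-1+j_0(y)}\right].
\end{equation}
The bracket is positive and non-decreasing on $(0,\pi)$, so $s_K$ increases strictly as well.

\end{document}
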